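# Validity and failure of Shannon's formula for the information rate of continuous-time Gaussian channels with colored noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a stationary Gaussian input with spectral density $f$ be observed, in continuous time, in independent additive Gaussian noise with spectral density $g$. It has long been conjectured that the mutual information per unit time always converges to $\frac1{4\pi}\int\log(1+f/g)$. We disprove this conjecture and determine exactly for which noises it is true. I. The formula holds for all inputs of finite power if and only if $\int\log^+(c/g)<\infty$ for some $c>0$, that is, if and only if the water-filling capacity is finite. II. It can fail even if the information on every bounded interval is finite. We construct smooth, integrable densities $f\le g$ of purely nondeterministic processes for which the rate does not exist. For every purely nondeterministic noise we show that the error in the formula depends only on the behavior of $f$ and $g$ at infinity. For rational, Matérn and fractional noises this yields an explicit necessary and sufficient condition on the input.

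**Keywords:** Gaussian channels; mutual information rate; Szegő limit theorem; Christoffel functions.

## 1. Introduction and preliminaries

### 1.1. Introduction

The additive Gaussian channel $Y=X+Z$ is the basic continuous-time model of information theory. Suppose that the input $X$ and the noise $Z$ are independent, centered, stationary Gaussian processes with spectral densities $f$ and $g$. Let $I_T(f,g)$ be the mutual information between the restrictions of $X$ and $Y$ to $(0,T)$. Treating different frequencies as independent channels, as Shannon [14] did, leads to the formula

$$
\lim_{T\to\infty}\frac{I_T(f,g)}{T}=S(f,g),\qquad S(f,g):=\frac1{4\pi}\int_{\mathbb R}\log\Bigl(1+\frac{f(\lambda)}{g(\lambda)}\Bigr)d\lambda . \tag{1.1}
$$

The rigorous study of such identities began with Kolmogorov [9], Gelfand and Yaglom [4] and Pinsker [13]. In discrete time, (1.1) follows from Szegő's theorem whenever $\log g$ is integrable. In continuous time it is known for rational densities [13] and for white noise, see [2, 11]. The corresponding question for general pairs of processes is the subject of Solev's paper [16]. Its text was not available to us, and it may contain special cases of our sufficient conditions. Han and Song [7, Equation (55)] describe (1.1) for general $f$ and $g$ as long conjectured, and point out its relevance for channels with feedback.

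The difficulty is that a bounded time interval carries infinitely many degrees of freedom. The information $I_T$ is then the logarithm of a ratio of two determinants, neither of which has a meaning of its own. Apart from special cases, there is no reference process relative to which both can be computed.

In this work we settle the conjecture by comparing the two covariance operators directly, through the reproducing kernels of the spaces that they define. We call a noise *regular* if $\log g$ is integrable with respect to $(1+\lambda^2)^{-1}d\lambda$, which means that it is purely nondeterministic. Our results are as follows.

**I.** For an arbitrary noise density $g$ that is positive almost everywhere, (1.1) holds for every input of finite power if and only if $\int\log^+(c/g)\,d\lambda<\infty$ for some $c>0$. No smoothness or boundedness of $f$ or $g$ is required (Theorem 4.2).

**II.** There exist regular, integrable, infinitely differentiable densities $f\le g$ such that $I_T(f,g)<\infty$ for all $T$, while $I_T(f,g)/T$ has lower limit $S(f,g)<\infty$ and upper limit $\infty$ (Theorem 4.4).

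**III.** For every regular noise, the upper limit of $I_T(f,g)/T$ is $S(f,g)$ plus a term that depends only on $f$ and $g$ near infinity (Theorem 2.6). If $g$ is comparable to a power of $|\lambda|$ near infinity and $S(f,g)<\infty$, then (1.1) holds if and only if $f/g$ is integrable near infinity (Theorem 3.2).

By result I, the formula holds for all inputs of finite power whenever the noise has a white component. It fails for some such input whenever the noise has finite variance. Result II shows that the conjecture cannot be repaired by assuming that the quantities in it are finite.

Section 2 treats general spectral densities. In Section 3 we specialize to power-law and related noises, and in Section 4 we prove results I and II. Section 5 contains a discussion, and two analytic lemmas are proved in Appendix A.

### 1.2. Preliminaries and notation

Integrals without limits are over $\mathbb R$ with respect to Lebesgue measure. We write $\log^\pm x=\max\{\pm\log x,0\}$ and $\hat\varphi(\lambda)=\int\varphi(t)e^{i\lambda t}dt$. The notation $u\asymp v$ means that $u/v$ lies between two positive constants. The Poisson integral is
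$$P_y[u](x)=\frac1\pi\int\frac{y\,u(\lambda)}{(\lambda-x)^2+y^2}\,d\lambda,\qquad y>0 .$$

A *density* is an even measurable function $\nu\ge0$ with $\int\nu\,(1+\lambda^2)^{-n}<\infty$ for some $n$. It defines a real, centered, stationary, generalized Gaussian process with $\mathsf E[Z(\varphi)^2]=\int|\hat\varphi|^2\nu$, so white noise is included. If the *power* $\int\nu$ is finite, this is an ordinary process with covariance function $\int e^{iu\lambda}\nu(\lambda)\,d\lambda$. We call $\nu$ *positive* if $\nu>0$ almost everywhere, and *regular* if $\int(1+\lambda^2)^{-1}\log^-\nu<\infty$. The same integral with $\log^+$ is always finite. **Noise densities are assumed to be positive throughout**, and (1.1) is understood in $[0,\infty]$.

A *test space in $(0,T)$* is the complex span $V$ of $\hat\varphi_1,\dots,\hat\varphi_N$, where the $\varphi_j\in C_c^\infty(0,T)$ are real and linearly independent. Let $\Gamma_V(\nu)$ be the Gram matrix of the $\hat\varphi_j$ in $L_2(\nu)$. The mutual information between the vectors $(X(\varphi_j))_j$ and $(Y(\varphi_j))_j$ is
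$$
J_V(f,g)=\frac12\log\frac{\det\Gamma_V(f+g)}{\det\Gamma_V(g)},\qquad\text{and}\qquad I_T(f,g)=\sup_VJ_V(f,g),
$$
see [4, 13]. The supremum is an increasing limit along any *exhaustion*. By this we mean the spaces $V_1\subset V_2\subset\cdots$ generated by a sequence of real test functions that is dense, among those supported in $(0,T)$, in the Schwartz topology.

The quantity $I_T(f,g)$ increases with $T$ and $f$ and decreases with $g$. It is unchanged when $f$ and $g$ are multiplied by the same constant. For positive densities $\nu_1\ge\nu_0$ we set
$$D_T(\nu_1,\nu_0):=2I_T(\nu_1-\nu_0,\nu_0).$$
Passing to the limit along an exhaustion gives the chain rule
$$
D_T(\nu_2,\nu_0)=D_T(\nu_2,\nu_1)+D_T(\nu_1,\nu_0),\qquad \nu_2\ge\nu_1\ge\nu_0. \tag{1.2}
$$
Whenever the sums are densities, we also have
$$
I_T\Bigl(\sum_n f_n,\sum_n g_n\Bigr)\le\sum_n I_T(f_n,g_n),\qquad
\log\Bigl(1+\frac{\sum_n f_n}{\sum_n g_n}\Bigr)\le\sum_n\log\Bigl(1+\frac{f_n}{g_n}\Bigr). \tag{1.3}
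$$
For finite sums, the first inequality is the data processing inequality for independent channels. It extends to series because the Gram matrices on each fixed $V$ converge. The second inequality is elementary.

Finally, for a positive density $\nu$ let
$$
k_V^\nu(\lambda):=\sup\Bigl\{|F(\lambda)|^2:F\in V,\ \int|F|^2\nu\le1\Bigr\},\qquad k_T^\nu:=\sup_Vk_V^\nu .
$$
Thus $k_V^\nu$ is the diagonal of the reproducing kernel of $V$, and $1/k_T^\nu$ is the Christoffel function. Along an exhaustion, $k_V^\nu$ increases to $k_T^\nu$. Moreover, $k_T^\nu$ decreases with $\nu$, and $k_T^{c\nu}=k_T^\nu/c$. For a constant density $c$, the Cauchy–Schwarz inequality and Plancherel's theorem give
$$k_T^c\le T/(2\pi c). \tag{1.4}$$

## 2. Information rates for general spectral densities

In this section we show that $S(f,g)$ is always a lower bound for the rate. For a regular noise, we then show that each bounded range of frequencies contributes exactly its share of $S(f,g)$.

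### 2.1. Gram determinants and some auxiliary results

The first lemma collects standard convexity bounds.

**Lemma 2.1.** *Let $\nu,\kappa$ be positive densities, and let $V$ be a finite-dimensional space of continuous functions in $L_2(\nu)\cap L_2(\kappa)$. Then*
$$
-\int\log^+(\nu/\kappa)\,k_V^\nu\,\nu\ \le\ \log\frac{\det\Gamma_V(\kappa)}{\det\Gamma_V(\nu)}\ \le\ \int(\kappa-\nu)\,k_V^\nu . \tag{2.1}
$$
*For positive densities $\nu_1\ge\nu_0$ and $D:=D_T(\nu_1,\nu_0)$, we have*
$$
\int(\nu_1-\nu_0)k_T^{\nu_1}\le D\le\int(\nu_1-\nu_0)k_T^{\nu_0}\le e^{D},
\qquad D\le\int\log(\nu_1/\nu_0)\,k_T^{\nu_1}\nu_1 . \tag{2.2}
$$

*Proof.* Choose a basis $(F_j)$ of $V$ that is orthonormal in $L_2(\nu)$ and orthogonal in $L_2(\kappa)$. Set $x_j:=\int|F_j|^2\kappa$. Then $k_V^\nu=\sum_j|F_j|^2$, and the middle term of (2.1) is $\sum_j\log x_j$. The upper bound follows from $\log x\le x-1$. The lower bound follows from Jensen's inequality for the probability measures $|F_j|^2\nu\,d\lambda$.

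If $\kappa\ge\nu$, then all $x_j\ge1$, so that $\sum_j(x_j-1)\le\prod_jx_j$. We obtain (2.2) by taking $(\nu,\kappa)=(\nu_0,\nu_1)$ or $(\nu_1,\nu_0)$ and using monotone convergence along an exhaustion. ∎

The next two lemmas describe the size of $k_T^\nu$. Their proofs are given in Appendix A.

**Lemma 2.2.** *There is an absolute constant $C_0$ such that, for every regular density $\nu$, all $T,c>0$ and all $\lambda\in\mathbb R$,*
$$
k_T^\nu(\lambda)\le\frac{C_0T}{c}\exp\bigl(C_0\,P_{1/T}[\log^+(c/\nu)](\lambda)\bigr)<\infty .
$$

**Lemma 2.3.** *Let $\nu$ be a positive density and $\theta_T^\nu:=2\pi\nu k_T^\nu/T$.*

*(i) We have $\liminf_{T\to\infty}\theta_T^\nu\ge1$ almost everywhere.*

*(ii) If $\nu$ is regular, then $\int|\theta_T^\nu-1|\,(1+\lambda^2)^{-1}\to0$ as $T\to\infty$.*

Lemma 2.3 is a mean convergence version of the theorem of Máté, Nevai and Totik [12], whose analogue for Krein systems is due to Gubkin [5].

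### 2.2. The lower bound and bounded frequency ranges

Lower bounds of the following type go back to [13]. We include a proof that covers our setting.

**Proposition 2.4.** *For every input density $f$ and every noise density $g$,*
$$\liminf_{T\to\infty}I_T(f,g)/T\ge S(f,g).$$

*Proof.* Fix $n\in\mathbb N$ and let $\nu_j:=g+jf/n$. By (1.2) and (2.2), $2I_T(f,g)\ge\sum_{j=1}^n\int(f/n)\,k_T^{\nu_j}$. Lemma 2.3(i) and Fatou's lemma give
$$
\liminf_{T\to\infty}\frac{I_T(f,g)}T\ge\frac1{4\pi}\int\sum_{j=1}^n\frac{f/n}{g+jf/n}.
$$
As $n\to\infty$, the integrand tends to $\log(1+f/g)$. A second application of Fatou's lemma proves the claim. ∎

The next result is a Szegő limit theorem relative to an arbitrary regular density. The bounds (2.2) do not give it directly, because $\theta_T^{\nu_1}$ and $\log(\nu_1/\nu_0)$ may both be unbounded. We therefore compare the two densities with a third one, whose kernel can be controlled.

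**Proposition 2.5.** *Let $\nu_1\ge\nu_0$ be regular densities that coincide outside a bounded set. Then*
$$
\lim_{T\to\infty}\frac{D_T(\nu_1,\nu_0)}T=\frac1{2\pi}\int\log\frac{\nu_1}{\nu_0}<\infty .
$$

*Proof.* The integral is finite by regularity. In view of Proposition 2.4, we only have to bound the upper limit.

**Step 1: the comparison density.** The Poisson integral $P_y[\log^-\nu_1](x)$ has a finite limit as $y\downarrow0$ for almost every $x$. Hence we can choose $R>0$ such that $\nu_1=\nu_0$ outside $B:=[-R,R]$ and
$$q:=\sup_{0<y\le1}P_y[\log^-\nu_1](R)<\infty .$$
For $0<\delta<1<M$, define a regular density by
$$
\nu:=\min\{\max\{\nu_1,\delta\},M\}\ \text{ on }B,\qquad \nu:=\nu_1\ \text{ outside }B .
$$
The function $\log^+(\delta/\nu)$ vanishes on $B$ and is at most $\log^-\nu_1$ elsewhere. A point outside $B$ is at least as close to one of the endpoints $\pm R$ as to any $\lambda\in B$. Since $\nu_1$ is even, it follows that $P_{1/T}[\log^+(\delta/\nu)]\le2q$ on $B$ for $T\ge1$. By Lemma 2.2,
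$$
k_T^\nu\le C_1T/\delta\quad\text{on }B,\qquad T\ge1, \tag{2.3}
$$
where $C_1$ does not depend on $\delta$, $M$ or $T$.

**Step 2: the estimate.** Apply the upper bound in (2.1) with $\kappa=\nu_1$ and the lower bound with $\kappa=\nu_0$. The three densities agree outside $B$, so
$$
D_T(\nu_1,\nu_0)\le\int_B(\nu_1-M)_+\,k_T^\nu+\frac T{2\pi}\int_B\log^+(\nu/\nu_0)\,\theta_T^\nu .
$$
By (2.3), the functions $\theta_T^\nu$ are bounded on $B$, uniformly in $T\ge 1$. By Lemma 2.3(ii), they converge to $1$ in measure on $B$. Since $\log^+(\nu/\nu_0)$ is integrable on $B$, dominated convergence yields
$$
\limsup_{T\to\infty}\frac{D_T(\nu_1,\nu_0)}T\le\frac{C_1}\delta\int_B(\nu_1-M)_++\frac1{2\pi}\int_B\log\frac{\max\{\nu_1,\delta\}}{\nu_0}.
$$
We first let $M\to\infty$ and then $\delta\to0$. ∎

### 2.3. The high-frequency defect

Write $f_R:=f\,\mathbf 1_{\{|\lambda|>R\}}$ and define
$$
\Delta(f,g):=\lim_{R\to\infty}\ \limsup_{T\to\infty}\frac{I_T(f_R,g)}T\in[0,\infty].
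$$
The outer limit exists by monotonicity.

**Theorem 2.6.** *Let $g$ be regular and let $f$ be any density.*

*(i) We have*
$$\limsup_{T\to\infty}I_T(f,g)/T=S(f,g)+\Delta(f,g).$$
*Hence (1.1) holds if and only if $S(f,g)=\infty$ or $\Delta(f,g)=0$. In particular, it holds for every band-limited input.*

*(ii) If $\tilde g$ is regular and $\tilde g=g$ outside a bounded set, then $\Delta(f,g)=\Delta(f,\tilde g)$. If $\tilde g$ is regular and $\tilde g\le g$ outside a bounded set, then $\Delta(f,g)\le\Delta(f,\tilde g)$.*

*Proof.* (i) By (1.2) and Proposition 2.5, for every fixed $R$,
$$
I_T(f,g)=\tfrac12D_T(f+g,f_R+g)+I_T(f_R,g)=T\,S(f-f_R,g)+o(T)+I_T(f_R,g).
$$
Divide by $T$, take the upper limit, and let $R\to\infty$. The remaining claims follow with Proposition 2.4.

(ii) Suppose first that $\tilde g\le g$ everywhere, with equality outside $[-R,R]$. Splitting $D_T(f_R+g,\tilde g)$ in two ways gives
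$$
2I_T(f_R,g)+D_T(g,\tilde g)=D_T(f_R+g,f_R+\tilde g)+2I_T(f_R,\tilde g).
$$
By Proposition 2.5, both $D_T$-terms equal $\frac T{2\pi}\int\log(g/\tilde g)+o(T)$. Thus $\Delta(f,g)=\Delta(f,\tilde g)$. The first claim follows by comparing both densities with $\min\{g,\tilde g\}$. For the second, note that $\Delta(f,g)=\Delta(f,\max\{g,\tilde g\})\le\Delta(f,\tilde g)$. ∎

## 3. Some explicit choices for the noise

We call a density $m\colon\mathbb R\to(0,\infty)$ *moderate* if
$$
m(\lambda)\le e^{\Omega(|\lambda-x|)}\,m(x)\qquad\text{for all }\lambda,x\in\mathbb R,
$$
where $\Omega\ge0$ is nondecreasing and $\int_0^\infty\Omega(t)(1+t^2)^{-1}dt<\infty$. Moderate densities are regular. Examples are $(1+\lambda^2)^p$ with $p\in\mathbb R$, and $e^{-|\lambda|^a}$ with $0<a<1$.

**Lemma 3.1.** *Let $m$ be moderate. There is a constant $C$ such that $k_T^m\le CT/m$ for all $T\ge1$. For every $T>0$ there is $c_T>0$ such that $k_T^m\ge c_T/m$.*

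*Proof.* For $T\ge1$ we have $\log^+\bigl(m(\lambda)/m(\lambda+u/T)\bigr)\le\Omega(|u|)$. The upper bound therefore follows from Lemma 2.2 with $c=m(\lambda)$.

For the lower bound we use the Paley–Wiener construction [10, Section IV.D]. For $\Omega$ as above, it provides nonzero bounded entire functions of arbitrarily small exponential type that are $O(e^{-\Omega(|x|)})$ on $\mathbb R$. Multiplying one of them by the Fourier transform of a bump function, we obtain $0\ne\psi\in C_c^\infty(0,T)$ with $\int|\hat\psi(x)|^2e^{\Omega(|x|)}dx<\infty$.

Fix $x_0$ with $\hat\psi(x_0)\ne0$. The function $F(x):=\hat\psi(x-\lambda+x_0)$ belongs to a test space in $(0,T)$. It satisfies $F(\lambda)=\hat\psi(x_0)$ and
$$\int|F|^2m\le C'm(\lambda-x_0)\le C''m(\lambda),$$
with constants independent of $\lambda$. ∎

**Theorem 3.2.** *Let $g$ be regular, and suppose that $g\asymp m$ on $\{|\lambda|>R_0\}$ for a moderate density $m$. Let $f$ be any density.*

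*I. If $\int_{|\lambda|>R_0}f/g<\infty$, then $S(f,g)<\infty$ and (1.1) holds.*

*II. If $\int_{|\lambda|>R_0}f/g=\infty$, then $I_T(f,g)=\infty$ for every $T>0$. In this case (1.1) holds if and only if $S(f,g)=\infty$.*

*Proof.* I. We have $\log(1+f/g)\le f+\log^-g$, which is locally integrable, and $\log(1+f/g)\le f/g$. Thus $S(f,g)<\infty$. Rescale $m$ so that $m\le g$ near infinity. By (2.2) and Lemma 3.1,
$$2I_T(f_R,m)\le CT\int_{|\lambda|>R}f/m,\qquad T\ge1 .$$
Hence $\Delta(f,m)=0$, and Theorem 2.6 gives (1.1).

II. Rescale $m$ so that $g\le m+h$, where $h:=g\,\mathbf 1_{[-R_0,R_0]}$. By (2.2) and Lemma 3.1,
$$D_T(m+h,m)\le\int h\,k_T^m<\infty,\qquad e^{D_T(f+m,m)}\ge c_T\int f/m=\infty .$$
Monotonicity and (1.2) now give
$$
2I_T(f,g)\ge D_T(f+m+h,m+h)\ge D_T(f+m,m)-D_T(m+h,m)=\infty. \qquad ∎
$$

Conditions for finiteness of the information, and related trace conditions for the equivalence of Gaussian measures, are classical, see [1, 6, 8]. Part II is of this kind. Part I shows that, for these noises, finiteness already implies (1.1).

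**Example 3.3.** Theorem 3.2 applies to rational noise densities, to the Matérn densities $(\kappa^2+\lambda^2)^{-p}$, and to fractional Gaussian noise, for which $g=|\lambda|^{1-2H}$ with $0<H<1$.

Let $g=(1+\lambda^2)^{-1}$ be the Ornstein–Uhlenbeck density, and let $f$ be the indicator function of $\bigcup_{n\ge2}\{n\le|\lambda|\le n+n^{-2}\}$. Then $\int f<\infty$ and $S(f,g)<\infty$, but $\int f/g=\infty$. So (1.1) fails, here because $I_T(f,g)$ is infinite.

## 4. Inputs of finite power

### 4.1. Setting and summary of the main results

We now return to an arbitrary noise density $g$ and consider inputs with $\int f<\infty$. The water-filling capacity at power $P>0$ is
$$\mathsf C_g(P):=\sup\Bigl\{S(f,g):\int f\le P\Bigr\}.$$
The relevant condition on the noise is
$$
\int\log^+(c/g)<\infty\quad\text{for some }c>0. \tag{4.1}
$$
Table 1 summarizes the outcome.

*Table 1. Validity of (1.1) for inputs of finite power with $S(f,g)<\infty$.*

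| Noise | Validity of (1.1) | Theorem |
|---|---|---|
| (4.1) holds | for every input | 4.2 |
| (4.1) fails | fails for some input | 4.2 |
| regular, comparable to a moderate density near infinity | if and only if $I_1(f,g)<\infty$ | 3.2 |
| regular | if and only if $\Delta(f,g)=0$; finiteness of all $I_T$ does not suffice | 2.6, 4.4 |

Both constructions below use the periodic Poisson kernel
$$p_r(x):=\sum_{j\in\mathbb Z}r^{|j|}e^{ijx},\qquad -1<r<1 .$$
It is smooth, even and strictly positive, and has mean one. As $r\uparrow1$, the functions $\sqrt{p_r}$ are bounded in $L_2(0,2\pi)$ and tend to zero almost everywhere. Therefore
$$
\lim_{r\uparrow1}\int_0^{2\pi}\sqrt{p_r(x)}\,dx=0. \tag{4.2}
$$
We will combine this with the inequality $\log(1+x)\le\sqrt x$.

### 4.2. Noises for which the formula always holds

**Lemma 4.1.** *Suppose that (4.1) fails, and let $\varepsilon,M>0$. Then $\mathsf C_g(\varepsilon)=\infty$. Moreover, there are a density $f$ and a time $T\ge M$ such that*
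$$\int f\le2\varepsilon,\qquad S(f,g)\le\varepsilon,\qquad I_T(f,g)>MT .$$

*Proof.* **Step 1.** Choose $\ell$ with $\ell\log2>4\pi M$. Set $c:=\varepsilon/\ell$ and
$$E_R:=\{\lambda:|\lambda|\le R,\ 1/R\le g(\lambda)<c\}.$$
If some $E_R$ has measure at least $\ell$, let $E$ be a symmetric subset of it of measure $\ell$. Otherwise, let $E:=E_R$ with $R$ so large that $\int_{E_R}\log(c/g)>4\pi M$. This is possible because (4.1) fails. In both cases, $f_0:=c\,\mathbf 1_E$ satisfies
$$\int f_0\le\varepsilon,\qquad f_0/g\le cR\,\mathbf 1_{[-R,R]},\qquad S(f_0,g)>M .$$
As $M$ is arbitrary, $\mathsf C_g(\varepsilon)=\infty$.

**Step 2.** By Proposition 2.4, there are $T\ge M$ and a test space $V$ in $(0,T)$ with $J_V(f_0,g)>MT$. Let $f(\lambda):=f_0(\lambda)p_r(\tau\lambda)$ with $\tau\ge1$. Then
$$
S(f,g)\le\frac{\sqrt{cR}}{4\pi}\int_{-R}^R\sqrt{p_r(\tau\lambda)}\,d\lambda\le C\int_0^{2\pi}\sqrt{p_r},
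$$
where $C$ does not depend on $r$ or $\tau$. By (4.2), we can fix $r$ such that the right-hand side is at most $\varepsilon$.

As $\tau\to\infty$, the Riemann–Lebesgue lemma gives $\int f\to\int f_0$ and $\Gamma_V(f)\to\Gamma_V(f_0)$. Every sufficiently large $\tau$ thus has the required properties. ∎

**Theorem 4.2.** *For a positive density $g$, the following statements are equivalent.*

*(a) Formula (1.1) holds for every density $f$ with $\int f<\infty$.*

*(b) Condition (4.1) is satisfied.*

*(c) $\mathsf C_g(P)<\infty$ for some, equivalently for all, $P>0$.*

*If they fail, then for every $\varepsilon>0$ there is a density $f$ with*
$$\int f\le\varepsilon,\qquad S(f,g)\le\varepsilon,\qquad \limsup_{T\to\infty}I_T(f,g)/T=\infty .$$

*Proof.* Assume (b). Since $\log(1+f/g)\le\log^+(c/g)+f/c$, the capacity is finite for all $P$. The converse is part of Lemma 4.1, so (b) and (c) are equivalent.

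Condition (b) also implies that $g$ is regular. Let $\int f<\infty$ and $R>0$. Define a regular density $\tilde g\le c$ by
$$\tilde g:=c\ \text{ on }[-R,R],\qquad \tilde g:=\min\{g,c\}\ \text{ elsewhere}.$$
By (1.2), (2.2) and (1.4),
$$
2I_T(f_R,\tilde g)\le D_T(f_R+c,c)+D_T(c,\tilde g)\le\frac T{2\pi}\int_{|\lambda|>R}\Bigl(\frac fc+\log^+\frac cg\Bigr).
$$
Theorem 2.6(ii) now gives
$$
\Delta(f,g)\le\Delta(f,\tilde g)\le\frac1{4\pi}\int_{|\lambda|>R}\Bigl(\frac fc+\log^+\frac cg\Bigr).
$$
Letting $R\to\infty$ shows that $\Delta(f,g)=0$, and (a) follows from Theorem 2.6(i).

Finally, suppose that (b) fails. Lemma 4.1 provides densities $f_n$ and times $T_n\ge n$ with
$$\int f_n\le2^{-n}\varepsilon,\qquad S(f_n,g)\le2^{-n}\varepsilon,\qquad I_{T_n}(f_n,g)>nT_n .$$
Let $f:=\sum_{n\ge1}f_n$. Then $\int f\le\varepsilon$ and $S(f,g)\le\sum_nS(f_n,g)\le\varepsilon$, whereas $I_{T_n}(f,g)>nT_n$ for all $n$. This proves the last claim and shows that (a) fails. ∎

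Condition (4.1) holds if $g$ is bounded away from zero, and it fails if $g$ is integrable. For fractional Gaussian noise it holds exactly when $H\le1/2$.

### 4.3. Failure of the formula with finite information

The inputs found so far may have infinite information on bounded intervals. For the noises of Section 3 this is the only way in which (1.1) can fail. To keep the information finite, we construct a noise that hides the input up to a prescribed time and reveals it shortly afterwards.

The input will be almost periodic with period $\tau$, and the noise will contain a strong, almost antiperiodic component. On short intervals their covariances are proportional. In the sum $Y(t)+Y(t+\tau)$, the antiperiodic component nearly cancels.

In this subsection, $m(\lambda):=(1+\lambda^2)^{-1}$.

**Lemma 4.3.** *Let $t\ge1$ and $\varepsilon,M>0$. There are regular densities $f\le g$ with the following properties.*

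*(i) $f$ is a Schwartz function, $g\asymp m$, and $g$ is smooth with bounded derivatives.*

*(ii) $S(f,g)\le\varepsilon$ and $I_t(f,g)\le\varepsilon$.*

*(iii) $J_V(f,g)>M$ for some test space $V$ in $(0,t+2)$.*

*Proof.* Fix a real function $0\ne\psi\in C_c^\infty(0,1)$ and set $s:=|\hat\psi|^2$. This is a Schwartz density whose covariance function $\varrho$ is supported in $[-1,1]$. It is regular, because $\hat\psi$ is bounded and analytic in the upper half-plane.

Let $\tau:=t+1$ and $s_r(\lambda):=s(\lambda)p_r(\tau\lambda)$. The covariance function of $s_r$ is
$$
\varrho_r(u)=\sum_{j\in\mathbb Z}r^{|j|}\varrho(u+j\tau). \tag{4.3}
$$
We take
$$
f:=s_r,\qquad g:=s_r+Ks_{-r}+\beta m,
$$
with $\beta,K>0$ and $r\in(0,1)$ to be chosen in this order. Regularity and (i) hold for every such choice.

**Step 1: the choice of $V$ and $\beta$.** Let $N\log(3/2)>2M$, and let $\psi_1,\dots,\psi_N\in C_c^\infty(0,1)$ be real and linearly independent. Denote by $\Sigma$ the Gram matrix of the $\hat\psi_j$ in $L_2(s)$, which is positive definite. Let $V$ be generated by the functions
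$$\psi_j+\psi_j(\cdot-\tau)\in C_c^\infty(0,t+2).$$
For $|u|<1$, (4.3) and $\tau\ge2$ give $\varrho_r(u)=\varrho(u)$ and $\varrho_r(u\pm\tau)=r\varrho(u)$. Hence
$$\Gamma_V(s_{\pm r})=2(1\pm r)\Sigma .$$
Fix $\beta$ so small that $\beta\,\Gamma_V(m)\le\Sigma$. Whenever $K(1-r)\le1/2$, we then have
$$\Gamma_V(g)\le\Gamma_V(f)+2\Sigma\le2\,\Gamma_V(f).$$
Consequently $J_V(f,g)\ge\frac N2\log\frac32>M$.

**Step 2: the choice of $K$.** For $|u|<t$ we have $\varrho_{\pm r}(u)=\varrho(u)$. Thus $I_t(f,g)$ does not depend on $r$, and by (2.2),
$$
2I_t(f,g)=2I_t\bigl(s,(K+1)s+\beta m\bigr)\le\int s\,\min\bigl\{k_t^s/K,\ k_t^m/\beta\bigr\}.
$$
The function $k_t^s$ is finite everywhere by Lemma 2.2, and $s\,k_t^m$ is integrable by Lemma 3.1. By dominated convergence, we can fix $K$ such that $I_t(f,g)\le\varepsilon$.

**Step 3: the choice of $r$.** The function $\sqrt{s/m}$ decreases rapidly. Summing over the periods of $p_r(\tau\,\cdot)$, we obtain
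$$
S(f,g)\le\frac1{4\pi}\int\Bigl(\frac{s(\lambda)\,p_r(\tau\lambda)}{\beta m(\lambda)}\Bigr)^{1/2}d\lambda\le C\int_0^{2\pi}\sqrt{p_r},
$$
with $C$ independent of $r$. By (4.2), every $r$ close enough to $1$ gives both $S(f,g)\le\varepsilon$ and $K(1-r)\le1/2$. ∎

We now add up such pairs, shifted to higher and higher frequencies.

**Theorem 4.4.** *Let $\varepsilon>0$ and let $H\colon(0,\infty)\to(0,\infty)$ be any function. There are regular, integrable, infinitely differentiable densities $f\le g$ such that:*

*I. $I_T(f,g)<\infty$ for every $T>0$;*

*II. $\liminf_{T\to\infty}I_T(f,g)/T=S(f,g)\le\varepsilon$;*

*III. $I_T(f,g)\ge H(T)$ along a sequence $T\to\infty$.*

*In particular, for $H(T)=T^2$ the limit in (1.1) does not exist.*

*Proof.* **Step 1: modulation.** For an integrable density $\nu$ and $\omega>0$, let
$$\nu^\omega:=\tfrac12\bigl[\nu(\cdot-\omega)+\nu(\cdot+\omega)\bigr].$$
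If $\nu$ has covariance function $\gamma(u)$, then $\nu^\omega$ has covariance function $\gamma(u)\cos\omega u$. It is the density of $Z'(t)\cos\omega t+Z''(t)\sin\omega t$, where $Z',Z''$ are independent with density $\nu$. By the data processing inequality and the second inequality in (1.3),
$$
I_T(f^\omega,g^\omega)\le2I_T(f,g),\qquad S(f^\omega,g^\omega)\le2S(f,g). \tag{4.4}
$$
If $V$ is generated by the functions $\varphi_j(t)$, let $V^\omega$ be generated by the functions $\varphi_j(t)\cos\omega t$. We have
$$4\cos\omega t\,\cos\omega u\,\cos\omega(t-u)=1+\cos2\omega t+\cos2\omega u+\cos2\omega(t-u).$$
Writing the Gram matrices as double integrals of covariance functions and applying the Riemann–Lebesgue lemma, we find that
$$
\Gamma_{V^\omega}(\nu^\omega)\to\tfrac14\Gamma_V(\nu),\qquad\Gamma_{V^\omega}(\nu)\to0\qquad\text{as }\omega\to\infty. \tag{4.5}
$$

**Step 2: induction.** We construct times $t_n$, pairs $(f_n,g_n)$, numbers $a_n,\omega_n>0$, and test spaces $W_n$ in $(0,t_n+2)$. The partial sums
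$$F_n:=\sum_{j\le n}a_jf_j^{\omega_j},\qquad G_n:=\sum_{j\le n}a_jg_j^{\omega_j}$$
will satisfy
$$
J_{W_j}(F_n,G_n)>H(t_j+2),\qquad 1\le j\le n. \tag{4.6}
$$
Set $t_1:=1$. For $n\ge2$, the density $F_{n-1}$ is a Schwartz function and $G_{n-1}\asymp m$. By Theorem 3.2 we can choose $t_n\ge t_{n-1}+1$ with
$$
I_{t_n}(F_{n-1},G_{n-1})\le t_n\bigl(S(F_{n-1},G_{n-1})+1/n\bigr)<\infty. \tag{4.7}
$$
Let $f_n,g_n$ and $V_n$ be given by Lemma 4.3 with the parameters $t_n$, $2^{-n-1}\varepsilon$ and $H(t_n+2)$.

Choose $a_n$ so small that
$$a_n\bigl(\|g_n\|_{L_1}+\|f_n\|_{C^n}+\|g_n\|_{C^n}\bigr)\le2^{-n},$$
where $\|\cdot\|_{C^n}$ is the supremum over $\mathbb R$ of the derivatives up to order $n$. We also require that (4.6) holds for all $j<n$, whatever the value of $\omega_n$. This is possible because the new terms change the Gram matrices on $W_1,\dots,W_{n-1}$ by $O(a_n\|g_n\|_{L_1})$, uniformly in $\omega_n$.

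Finally, let $W_n:=V_n^{\omega_n}$. By (4.5), $J_{W_n}(F_n,G_n)\to J_{V_n}(f_n,g_n)$ as $\omega_n\to\infty$. A large $\omega_n$ therefore gives (4.6) also for $j=n$.

**Step 3: the limit.** Let $f:=\lim_n F_n$ and $g:=\lim_n G_n$. These densities are integrable and smooth. They are regular, since
$$g\ge f\ge\tfrac12a_1f_1(\cdot-\omega_1).$$
Letting $n\to\infty$ in (4.6) proves III along $T=t_j+2$.

By (1.3), the functions $\log(1+F_n/G_n)$ are dominated by $\sum_j\log(1+f_j^{\omega_j}/g_j^{\omega_j})$. By (4.4), the integral of this sum is at most $4\pi\varepsilon$. Hence
$$S(F_n,G_n)\to S(f,g)\le\varepsilon .$$
Since $t_j\ge t_n$ for $j\ge n$, it follows from (1.3), (4.4) and (4.7) that
$$
I_{t_n}(f,g)\le I_{t_n}(F_{n-1},G_{n-1})+2\sum_{j\ge n}I_{t_j}(f_j,g_j)\le t_n\bigl(S(F_{n-1},G_{n-1})+1/n\bigr)+\varepsilon .
$$
As $t_n\to\infty$, this proves I and shows that $\liminf_TI_T(f,g)/T\le S(f,g)$. Proposition 2.4 gives the reverse inequality, and II follows. ∎

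## 5. Discussion

In discrete time, regularity of the noise suffices for Shannon's formula. By Theorem 2.6, it also suffices in continuous time on every bounded range of frequencies. The failures for regular noises come from narrow spectral peaks that escape to infinity. Such a peak adds almost nothing to $S(f,g)$, but it acts as a full degree of freedom on intervals too short to resolve its width. Under (4.1), an input of finite power cannot supply enough of these peaks to affect the rate.

The squared coherence of $X$ and $Y$ is $\rho^2=f/(f+g)$, so that $S(f,g)=-\frac1{4\pi}\int\log(1-\rho^2)$. Theorem 4.4 is therefore also a counterexample to the coherence formula for the information rate of two jointly stationary Gaussian processes. Both processes in it are regular, and $\rho^2\le1/2$.

Theorem 4.2 places no restriction on the positive density $g$, but the criterion for an individual input in Theorem 2.6 assumes regularity. We have not treated spectral measures with singular parts. Nor have we decided whether the limit in (1.1) can exist, be finite, and exceed $S(f,g)$.

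## Appendix A: Proofs of Lemmas 2.2 and 2.3

If $F$ is entire and bounded in the upper half-plane, then $\log|F(x+iy)|\le P_y[\log|F|](x)$ for $y>0$, see [3, Chapter II]. Let $\nu$ be regular. We write $\log|F|^2=\log(|F|^2\nu)-\log\nu$ and apply Jensen's inequality to the first term. This gives
$$
|F(x+iy)|^2\le\frac1{\pi y}\,e^{-P_y[\log\nu](x)}\int|F|^2\nu . \tag{A.1}
$$

**Proof of Lemma 2.2.** Let $F$ belong to a test space in $(0,T)$, with $\int|F|^2\nu\le1$, and set $F_0(z):=e^{-iTz/2}F(z)$. Apply (A.1) to $F$ in the upper half-plane, and its mirror image to $e^{-iTz}F(z)$ in the lower half-plane. With $h:=\log^+(c/\nu)$, we obtain
$$
\log|F_0(x+iy)|^2\le T|y|+\log\frac1{\pi c|y|}+P_{|y|}[h](x),\qquad y\ne0 .
$$
The left-hand side is subharmonic. Averaging over the disc with center $\lambda$ and radius $1/T$ yields
$$
\log|F(\lambda)|^2\le C+\log\frac Tc+\int h(\lambda+u/T)\,Q(u)\,du,
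$$
where $C$ is an absolute constant and
$$
Q(u):=\frac1{\pi^2}\iint_{x^2+y^2<1}\frac{|y|\,dx\,dy}{(u-x)^2+y^2}.
$$
The integrand defining $Q$ is at most $|x+iy-u|^{-1}$, so $Q$ is bounded. For $|u|\ge2$ it is at most $4/u^2$. Thus $Q(u)\le C'(1+u^2)^{-1}$, and the integral of $h$ above is at most $\pi C'P_{1/T}[h](\lambda)$. ∎

**Proof of Lemma 2.3.** (i) We use trial functions, as in [12]. For $0\ne\psi\in C_c^\infty(0,1)$, the function $F(x):=\hat\psi(T(x-\lambda))$ belongs to a test space in $(0,T)$, and $F(\lambda)=\int\psi$. Since $\hat\psi$ is a Schwartz function, at every Lebesgue point $\lambda$ of $\nu$ we have
$$T\int|F|^2\nu\to2\pi\|\psi\|_{L_2}^2\,\nu(\lambda).$$
If $\nu(\lambda)>0$, it follows that $\liminf_T\theta_T^\nu(\lambda)\ge|\int\psi|^2/\|\psi\|_{L_2}^2$. The supremum of this quotient over $\psi$ is $1$.

(ii) As in Simon's argument for orthogonal polynomials [15], we combine (i) with a bound on the total mass. By (i) and dominated convergence, $\int(1-\theta_T^\nu)_+(1+\lambda^2)^{-1}\to0$. It therefore suffices to show that
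$$
\limsup_{T\to\infty}\int\frac{\theta_T^\nu(\lambda)}{1+\lambda^2}\,d\lambda\le\pi. \tag{A.2}
$$

**Step 1: reduction to polynomials.** Multiplication by $\lambda+i$ preserves the Fourier transforms of complex test functions supported in $(0,T)$. Hence $\theta_T^\nu\le\theta_T^{\nu/(1+\lambda^2)}$. After iterating, we may assume that $\nu$ is integrable.

Let $n\ge T$ be an integer, $\delta:=T/n$ and $z:=e^{i\delta\lambda}$. For a positive integrable density $\kappa$, let $d_n(\kappa)$ be the Gram determinant of $1,z,\dots,z^n$ in $L_2(\kappa)$. For $\zeta\in\mathbb C$ set
$$
K_n(\kappa;\zeta):=\sup\Bigl\{|p(\zeta)|^2:\ p\text{ a polynomial},\ \deg p\le n,\ \int|p(z)|^2\kappa\le1\Bigr\}.
$$
Riemann sums of step $\delta$ converge boundedly and pointwise to $\hat\varphi$ for each $\varphi\in C_c^\infty(0,T)$. Thus
$$
k_T^\nu(\lambda)\le\liminf_{n\to\infty}K_n(\nu;e^{i\delta\lambda}). \tag{A.3}
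$$
For real $\zeta$ we have Christoffel's identity
$$
d_n(|z-\zeta|^2\kappa)=d_{n+1}(\kappa)\,K_{n+1}(\kappa;\zeta). \tag{A.4}
$$
Indeed, the functions $1$ and $(z-\zeta)z^j$, $0\le j\le n$, have Gram determinant $d_{n+1}(\kappa)$. The squared distance from $1$ to the span of the others is $1/K_{n+1}(\kappa;\zeta)$.

**Step 2: an explicit ratio of determinants.** Fix $a\in(0,1)$ and put
$$
\alpha:=e^{-a\delta},\quad\beta:=e^{-\delta},\quad A:=4\sinh^2(a\delta/2),\quad B:=4\sinh^2(\delta/2),\quad v:=|z-1|^2 .
$$
Then $|z-\alpha|^2=\alpha(A+v)$ and $|z-\beta|^2=\beta(B+v)$. Define
$$
\kappa:=\frac{\nu}{|z-\beta|^2},\qquad\nu':=\frac{A+v}{B+v}\,\nu=\frac\beta\alpha\,|z-\alpha|^2\kappa .
$$
The upper bound in (2.1), applied to $\nu$ and $\nu'$, together with (A.4) gives
$$
\int\frac{B-A}{B+v}\,K_n(\nu;z)\,\nu\le\log\frac{d_n(\nu)}{d_n(\nu')}=(1-a)(T+\delta)+\log\frac{K_{n+1}(\kappa;\beta)}{K_{n+1}(\kappa;\alpha)}. \tag{A.5}
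$$

**Step 3: the last term is bounded above.** Since $\delta\le1$, we have $\delta^2\le B\le2\delta^2$ and $v\le\delta^2\lambda^2$. Therefore
$$
\frac{\nu}{2(1+\lambda^2)}\le\beta\delta^2\kappa\le\nu .
$$
Testing with a constant polynomial gives $K_{n+1}(\kappa;\alpha)\ge\beta\delta^2/\int\nu$.

For any polynomial $p$, the entire function $\lambda\mapsto p(e^{i\delta\lambda})$ is bounded in the upper half-plane and takes the value $p(\beta)$ at $\lambda=i$. Applying (A.1) with the regular density $\nu/(1+\lambda^2)$ gives $K_{n+1}(\kappa;\beta)\le C\beta\delta^2$, where $C$ depends only on $\nu$. The last term in (A.5) is thus at most a constant $C_\nu$ independent of $n$, $T$ and $a$.

As $n\to\infty$, the factor $(B-A)/(B+v)$ converges pointwise to $(1-a^2)/(1+\lambda^2)$. By (A.3), (A.5) and Fatou's lemma,
$$
(1-a^2)\int\frac{k_T^\nu\,\nu}{1+\lambda^2}\le(1-a)T+C_\nu .
$$
The upper limit in (A.2) is therefore at most $2\pi/(1+a)$. Letting $a\uparrow1$ completes the proof. ∎
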